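\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf An elementary weight for the wave equation\\[2pt]
with space-dependent damping and slowly decaying data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We give a short proof of the polynomially weighted energy estimate of
Sobajima and Wakasugi for $\pa_t^2u-\Delta u+|x|^{-\alpha}\pa_tu=0$,
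$\alpha\in[0,1)$, in an exterior domain. Their weight is built from Kummer's
confluent hypergeometric function. Ours is the usual Gaussian weight with $t$
replaced by $t$ plus a small multiple of $|x|^{2-\alpha}$, and the property
required of it reduces to the sign of a $2\times2$ determinant. One computation
covers all admissible exponents. The same weight also gives their theorem on
diffusion phenomena, under weaker assumptions.}
\end{quote}

\section{Introduction}

Let $N\ge2$, and let $\Omega\subset\R^N$ be a smooth exterior domain with
$0\notin\overline\Omega$. We study real-valued solutions of
\begin{equation}\label{dw}
\begin{cases}
\pa_t^2u-\Delta u+a(x)\pa_tu=0, & x\in\Omega,\ t>0,\\
u(x,t)=0, & x\in\pa\Omega,\ t>0,\\
(u,\pa_tu)(x,0)=(u_0,u_1)(x), & x\in\Omega,
\end{cases}
\end{equation}
with $a(x)=|x|^{-\alpha}$ and $\alpha\in[0,1)$. The data are always taken in
$(H^2(\Omega)\cap H_0^1(\Omega))\times H_0^1(\Omega)$. By Ikawa \cite{Ik68},
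they determine exactly one solution
\begin{equation}\label{class}
u\in C^2([0,\infty);L^2(\Omega))\cap C^1([0,\infty);H_0^1(\Omega))
\cap C([0,\infty);H^2(\Omega)).
\end{equation}
Our aim is to show by elementary means how polynomial decay of the data in space
turns into decay of the energy in time.

Decay estimates for constant damping go back to Matsumura \cite{Ma76}. For
space-dependent damping, Ikehata \cite{Ik05} and Todorova--Yordanov \cite{ToYo09}
developed energy methods with exponential weights; see also
\cite{Ni10,SoWa16}. The model for these weights is the reciprocal of the
Gaussian solution of $a\pa_tv=\Delta v$, that is,
\begin{equation}\label{gauss}
t^{m}e^{A(x)/t},\qquad\text{where}\quad
m=\frac{N-\alpha}{2-\alpha},\quad A(x)=\frac{|x|^{2-\alpha}}{(2-\alpha)^2}.
\end{equation}
The method leads to almost sharp rates, but only for exponentially decaying data.

Sobajima and Wakasugi \cite{SoWa19} reached polynomially decaying data by using
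other self-similar solutions in place of the Gaussian. These are expressed
through Kummer's function, and the proof relies on its differential equation,
positivity, asymptotics and a recurrence relation. The argument was later
streamlined and extended to semilinear problems and to more general damping
\cite{So19,SoWa21,SoWa23,Wa23}. The most economical versions known to us are those
in \cite{SoWa23,Wa23}. They still construct a supersolution $\Phi$ from Kummer's
function, and then apply an integral inequality \cite[Lemma 2.5]{So19} to a
negative power of $\Phi$. For $a\equiv1$ in $\R^N$, Wakasugi \cite{Wa24} uses the
elementary weight $(c+|x|^2/(1+t))^\lambda$. That weight is nonincreasing in $t$,
so it does not by itself give decay.

We prove the main theorem of \cite{SoWa19} without special functions, in the
following slightly stronger form.

\begin{theorem}\label{main1}
Let $\gamma\in[0,N+2-2\alpha)$ and suppose that
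\[
\mathcal E_0:=\int_\Omega\big(|\nabla u_0|^2+u_1^2\big)|x|^\gamma\,dx<\infty .
\]
Put $\rho(x,t)=t+|x|^{2-\alpha}$. Then the solution of \eqref{dw} satisfies, for
all $t\ge0$,
\begin{equation}\label{est}
\int_\Omega\big(|\nabla u|^2+|\pa_tu|^2\big)\rho^{\frac{\gamma}{2-\alpha}}\,dx
+\int_0^t\!\!\int_\Omega a\,|\pa_tu|^2\rho^{\frac{\gamma}{2-\alpha}}\,dx\,ds
\le C\mathcal E_0 ,
\end{equation}
where $C$ depends only on $N$, $\alpha$, $\gamma$ and
$\operatorname{dist}(0,\Omega)$.
\end{theorem}

\begin{remark}
We follow the numbering of the June 2017 arXiv version of \cite{SoWa19}.
Theorem~1.1 there assumes $\gamma\ge\alpha$, and for $\gamma<2-\alpha$ it has the
further term $\int_\Omega u_0^2|x|^{-\alpha}dx$ on the right. Neither is needed.

The time integral in that statement is printed with $|u|^2$ in place of
$|\pa_tu|^2$. This is a misprint: Propositions 3.4 and 3.9 of \cite{SoWa19}, from
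which the theorem is deduced, have $|\pa_tu|^2$, and the printed inequality
cannot hold with a constant independent of the data. To see this, take $u_1=0$
and $u_0=\phi(\cdot/R)$ with $0\ne\phi\in C_c^\infty(\{1<|x|<2\})$. The energy
does not increase, so $\|u(s)-u_0\|_{L^2}\le CsR^{-1}\|u_0\|_{L^2}$. For fixed
$t$ and large $R$, the printed time integral is therefore at least
$ctR^{N+\gamma-\alpha}$, while the right-hand side is at most
$CR^{N+\gamma-\alpha}$. Here $c$ and $C$ do not depend on $t$, which is arbitrary.
\end{remark}

\begin{remark}
The idea of the proof is to replace $t$ in \eqref{gauss} by
$\Psi=t_0+t+\ep A$ and to use the weight
\[
\Psi^{\lambda}e^{A/\Psi},\qquad \lambda=\frac{\gamma}{2-\alpha}-1<m .
\]
Since $0\le A/\Psi\le1/\ep$, this weight is comparable to $\rho^\lambda$. On the
other hand, with $Z=\nabla A/\Psi$ we have
\[
-a\,\pa_t(A/\Psi)=|Z|^2,\qquad |\nabla(A/\Psi)|\le|Z| .
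\]
In the energy method the first quantity is a gain and the second is a loss. For
the Gaussian both relations are equalities. The Gaussian computation therefore
survives up to errors of relative size $O(\ep)$, and these are absorbed because
$\lambda<m$. This is Lemma \ref{key}. It takes the place of Sections 2.1 and 2.2,
Lemmas 3.5 and 3.6 and the Appendix of \cite{SoWa19}. It also allows $\lambda<0$,
so the three ranges of $\gamma$ treated separately there can be handled together.

Several ingredients are borrowed. The two functionals in Section 3 have the
standard form used in \cite{ToYo09,Ni10,SoWa19}, and Lemma \ref{energy1} is the
computation of \cite[Lemma 3.2]{SoWa19}. The substitution $f\mapsto f/(1+\ep f)$
is a familiar way of making weights bounded in Agmon-type estimates
\cite{Ag82,Hi00}. There $\ep$ eventually tends to zero, whereas we keep it fixed.
Adding a divergence, as we do in Lemma \ref{key}, is the vector field method for
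Hardy inequalities \cite{Mi00}; a Hardy-type inequality is combined with Gaussian
weights in \cite{SoWa16}. The advantage of retaining a positive term of order
zero was observed in \cite{SoWa23}.
\end{remark}

The same weight applies to diffusion phenomena. Let
$L^2_{d\mu}=L^2(\Omega,a\,dx)$, and let $V\supset H_0^1(\Omega)$ be the completion
of $C_c^\infty(\Omega)$ in the norm $(\int_\Omega(|\nabla f|^2+af^2)\,dx)^{1/2}$.
We write $-L$ for the selfadjoint operator in $L^2_{d\mu}$ associated with the
form $\int_\Omega\nabla f\cdot\nabla g\,dx$ on $V$. Thus $L$ is the Dirichlet
realization of $a^{-1}\Delta$, called $L_*$ in \cite{SoWa19}.

\begin{theorem}\label{main2}
Let $\gamma\in(\alpha,N+2-2\alpha)$. Suppose that $\mathcal E_0$ and
$\mathcal E_1:=\int_\Omega|\nabla u_1|^2|x|^{\gamma+2\alpha}dx$ are finite. Then
$v_0:=u_0+|x|^\alpha u_1$ belongs to $V$, and for all $t\ge0$,
\[
\big\|u(t)-e^{tL}v_0\big\|_{L^2_{d\mu}}
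\le C(1+t)^{-\frac{\gamma-\alpha}{2(2-\alpha)}}(\mathcal E_0+\mathcal E_1)^{\frac12}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{SoWa19}, where $\gamma>2-\alpha$ and both
$\nabla u_1$ and $\Delta u_0-au_1$ lie in $L^2(\Omega,|x|^{\gamma+2}dx)$. Our
proof uses neither higher order energies nor $L^p$--$L^2$ bounds for $e^{tL}$.
Under a weighted condition on $\Delta u_0$, faster rates are obtained for part of
this range in \cite{SoWa21}.
\end{remark}

Section 2 introduces the weights and proves the inequality on which everything
rests. Theorem \ref{main1} is proved in Section 3 and Theorem \ref{main2} in
Section 4.

\section{Preliminaries}

From now on $\int$ stands for $\int_\Omega\cdots dx$, and a subscript $t$ denotes
the time derivative. With $m$ and $A$ as in \eqref{gauss} and
$\sigma=\frac{\alpha}{2-\alpha}\in[0,1)$, we have
\begin{equation}\label{A}
|\nabla A|^2=aA,\qquad \Delta A=ma,\qquad a^{-1}\le(4A)^\sigma .
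\end{equation}

\subsection{The weight functions}

\begin{definition}\label{weights}
For $\beta\in\R$, $\ep\in(0,1]$, $t_0\ge1$ and $n\in\N$, set
\[
\Psi=t_0+t+\ep A,\qquad
\omega=\Big(\Psi^{-\beta}+\frac1n\Big)^{-1},\qquad
W=\frac{\omega}{\Psi}\,e^{A/\Psi}.
\]
\end{definition}

The parameter $n$ serves only to make the weights bounded: $\omega\le n$, and
$\omega$ increases to $\Psi^\beta$ as $n\to\infty$. Put
\[
Z=\frac{\nabla A}{\Psi},\qquad b=\beta\omega\Psi^{-\beta},\qquad
y=1-\frac{\ep A}{\Psi}+\ep(b-1),
\]
and note that $b$ lies between $0$ and $\beta$. The chain rule and \eqref{A} give
\begin{gather}
\omega_t=\frac{b\omega}{\Psi},\qquad \nabla\omega=\ep b\omega Z,\qquad
W_t=\Big(b-1-\frac A\Psi\Big)\frac W\Psi,\qquad \nabla W=yWZ,\label{der}\\
|Z|^2=\frac{aA}{\Psi^2},\qquad \Div Z=\frac{ma}{\Psi}-\ep|Z|^2 .\label{Z}
\end{gather}

\begin{lemma}[Properties of $\omega$ and $W$]\label{prop}
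Let $K_0=|\beta|+1+\ep^{-1}$ and $\delta=4\ep^{-1}e^{1/\ep}t_0^{\sigma-1}$. Then
\begin{itemize}
\item[\bf(i)] $\omega/\Psi\le W\le e^{1/\ep}\omega/\Psi$;
\item[\bf(ii)] $|\omega_t|\le|\beta|W$, \ $|\nabla\omega|^2\le\beta^2a\omega W$ \
and \ $|W_t|\le K_0W/\Psi$;
\item[\bf(iii)] $1/\Psi\le\delta a$ \ and \ $W\le\delta a\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from $0\le A/\Psi\le1/\ep$, \eqref{der} and \eqref{Z}.
By \eqref{A}, we have $a^{-1}\le(4\Psi/\ep)^\sigma\le4\ep^{-1}t_0^{\sigma-1}\Psi$.
Hence $e^{1/\ep}/\Psi\le\delta a$, which gives (iii).
\end{proof}

For fixed $n$, the functions $\omega$, $W$, $\omega_t$ and $W_t$ are bounded, and
$|\nabla\omega|+|\nabla W|$ is at most a constant times the bounded function
$\sqrt a$. In particular, multiplication by $\omega$ or $W$ is continuous on
$H_0^1(\Omega)$ and on $V$.

\subsection{Two integral inequalities}

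\begin{lemma}\label{key}
For each $\beta<m+1$ there is $\ep=\ep(m,\beta)\in(0,1]$ such that
\begin{equation}\label{keyineq}
\int\Big(2\nabla z\cdot\nabla(Wz)-aW_tz^2\Big)
\ge\ep\int W\Big(|\nabla z|^2+\frac{az^2}{\Psi}\Big)
\end{equation}
for all $t_0\ge1$, $n\in\N$, $t\ge0$ and $z\in V$, in particular for
$z\in H_0^1(\Omega)$.
\end{lemma}

\begin{proof}
Write $\beta_+=\max\{\beta,0\}$. Take $\kappa\in(0,1)$ with $\kappa m+1>\beta_+$,
and set
\[
\ep=\min\Big\{\kappa m+1-\beta_+,\ \frac{1-\kappa^2}{3|\beta|+8}\Big\}.
\]
By density we may assume that $z\in C_c^\infty(\Omega)$. From \eqref{der} and
\eqref{Z},
\begin{align*}
2\nabla z\cdot\nabla(Wz)&=W\Big(2|\nabla z|^2+2y\,zZ\cdot\nabla z\Big),\\
-aW_tz^2&=W\Big(|zZ|^2+(1-b)\frac{az^2}{\Psi}\Big),\\
\kappa\Div(Wz^2Z)&=\kappa W\Big(2zZ\cdot\nabla z+(y-\ep)|zZ|^2+m\frac{az^2}{\Psi}\Big).
\end{align*}
The last line has integral zero. Adding the three lines, we find that the
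left-hand side of \eqref{keyineq} equals
\[
\int W\Big(2|\nabla z|^2+2(y+\kappa)\,zZ\cdot\nabla z+(1+\kappa y-\kappa\ep)|zZ|^2\Big)
+\int(\kappa m+1-b)W\frac{az^2}{\Psi}.
\]
In the second integral, $\kappa m+1-b\ge\ep$. The quadratic form in the first is
at least $\ep|\nabla z|^2$ provided that the determinant
\[
D=(2-\ep)(1+\kappa y-\kappa\ep)-(y+\kappa)^2
=2-\kappa^2-y^2-\ep(1+2\kappa+\kappa y-\kappa\ep)
\]
is nonnegative. Since $0\le\ep A/\Psi\le1$, we have $|y|\le1+\ep(|\beta|+1)\le2$,
and so $y^2\le1+3\ep(|\beta|+1)$. Hence
$D\ge1-\kappa^2-3\ep(|\beta|+1)-5\ep\ge0$.
\end{proof}

The classical Hardy inequality will be applied only to the initial data. We
recall a standard proof which does not presuppose that the left-hand side is
finite.

\begin{lemma}\label{hardy}
If $\gamma>0$ and $f\in H_0^1(\Omega)$, then
\[
\int f^2|x|^{\gamma-2}\le\Big(\frac{2}{N+\gamma-2}\Big)^2\int|\nabla f|^2|x|^\gamma .
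\]
\end{lemma}

\begin{proof}
Extend $f$ by zero to $\R^N$. Since $f(R\,\cdot)\to0$ in $L^2$ as $R\to\infty$,
integration along rays gives
$|f(x)|\le\int_1^\infty|x|\,|(\nabla f)(\tau x)|\,d\tau$ for almost every $x$.
By Minkowski's inequality and scaling,
\[
\big\||x|^{\frac\gamma2-1}f\big\|_{L^2}
\le\Big(\int_1^\infty\tau^{-\frac{N+\gamma}2}d\tau\Big)
\big\||x|^{\frac\gamma2}\nabla f\big\|_{L^2}.\qedhere
\]
\end{proof}

\section{Weighted energy estimates}

Let $\beta=\frac{\gamma}{2-\alpha}$. The assumption on $\gamma$ in Theorem
\ref{main1} says exactly that $0\le\beta<m+1$, so we may fix $\ep$ as in Lemma
\ref{key}.

\subsection{Estimates with bounded weights}

\begin{definition}
For the solution $u$ of \eqref{dw}, set
\[
E(t)=\int\omega\big(|\nabla u|^2+u_t^2\big),\qquad
F(t)=\int W\big(au^2+2uu_t\big).
\]
\end{definition}

The weights and their first derivatives are bounded. By \eqref{class}, $E$ and $F$
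are therefore of class $C^1$, and the integrations by parts below are valid with
no assumption on supports.

\begin{lemma}\label{energy1}
With $K_1=|\beta|+\beta^2$,
\[
E'\le-\int a\omega u_t^2+K_1\int W\big(|\nabla u|^2+u_t^2\big).
\]
\end{lemma}

\begin{proof}
The equation and one integration by parts give
\[
E'=\int\Big(\omega_t\big(|\nabla u|^2+u_t^2\big)-2a\omega u_t^2
-2u_t\nabla\omega\cdot\nabla u\Big).
\]
By Lemma \ref{prop} (ii), we have $|\omega_t|\le|\beta|W$ and
$2|u_t\nabla\omega\cdot\nabla u|\le a\omega u_t^2+\beta^2W|\nabla u|^2$.
\end{proof}

\begin{lemma}\label{energy2}
If $\delta\le\ep$, then with $K_2=2+K_0^2$,
\[
F'\le-\ep\int W|\nabla u|^2+K_2\int Wu_t^2 .
\]
\end{lemma}

\begin{proof}
Using $u_{tt}+au_t=\Delta u$ and integrating by parts, we get
\[
F'=-\int\Big(2\nabla u\cdot\nabla(Wu)-aW_tu^2\Big)+\int\Big(2Wu_t^2+2W_tuu_t\Big).
\]
Apply Lemma \ref{key} to the first integral. In the second, Lemma \ref{prop} (ii)
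and (iii) give
\[
2|W_tuu_t|\le K_0^2Wu_t^2+W\frac{u^2}{\Psi^2}
\le K_0^2Wu_t^2+\ep W\frac{au^2}{\Psi}.
\]
The last term cancels against the last term of \eqref{keyineq}.
\end{proof}

\subsection{Estimates with polynomial weights}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\nu=K_1/\ep$. The constants $\ep$, $K_1$ and $K_2$ do not depend on $t_0$ or
$n$, and $\delta\to0$ as $t_0\to\infty$ because $\sigma<1$. Fix $t_0$ so large
that $\delta\le\ep$ and $\delta(K_1+\nu K_2)\le\frac12$. Lemmas \ref{energy1} and
\ref{energy2} and the bound $W\le\delta a\omega$ then give
\begin{equation}\label{mono}
(E+\nu F)'\le-\frac12\int a\omega u_t^2 .
\end{equation}
The same bound and $2|uu_t|\le au^2+u_t^2/a$ show that
\[
-\delta E\le F\le\delta E+2\int Wau^2 .
\]
As $\nu\delta\le\frac12$, integration of \eqref{mono} yields
\begin{equation}\label{final}
E(t)+\int_0^t\!\!\int a\omega u_t^2\,ds\le3E(0)+4\nu\int W(\cdot,0)\,au_0^2 .
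\end{equation}
Since $|x|$ is bounded away from zero on $\Omega$, the functions $\Psi$ and $\rho$
are comparable. Hence $\omega\le C|x|^\gamma$ and $aW\le C|x|^{\gamma-2}$ at
$t=0$, uniformly in $n$. The last term of \eqref{final} is absent if $\gamma=0$,
because then $\nu=0$, and it is controlled by Lemma \ref{hardy} if $\gamma>0$. So
the right-hand side of \eqref{final} is at most $C\mathcal E_0$. Letting
$n\to\infty$, we obtain \eqref{est} by monotone convergence.
\end{proof}

\section{Diffusion phenomena}

We first record the parabolic counterpart of Section 3. Here $\iint$ denotes the
integral over $\Omega\times(0,\infty)$.

\begin{lemma}\label{heat}
Let $\beta<m+1$ and $z\in C([0,\infty);V)\cap C^1((0,\infty);V)$. Suppose that
$g:(0,\infty)\to L^2_{d\mu}$ is measurable and that
\begin{equation}\label{weak}
\int\big(az_t\phi+\nabla z\cdot\nabla\phi\big)=\int ag\phi
\qquad(t>0,\ \phi\in C_c^\infty(\Omega)).
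\end{equation}
Then
\[
\iint az_t^2\rho^\beta\le
C\int\Big(|\nabla z(0)|^2+\frac{z(0)^2}{|x|^2}\Big)|x|^{(2-\alpha)\beta}
+C\iint ag^2\rho^\beta .
\]
\end{lemma}

\begin{proof}
Take $t_0=1$, $\ep$ as in Lemma \ref{key}, and $K_1=|\beta|+\beta^2$. By density,
\eqref{weak} holds for all $\phi\in V$. Choose $\phi=2\omega z_t$ and argue as in
Lemma \ref{energy1}, using also $2gz_t\le\frac12z_t^2+2g^2$. This gives
\[
\frac{d}{dt}\int\omega|\nabla z|^2
\le-\frac12\int a\omega z_t^2+K_1\int W|\nabla z|^2+2\int a\omega g^2 .
\]
Next choose $\phi=2Wz$. By Lemma \ref{key}, the inequality
$2gz\le\ep z^2/\Psi+\Psi g^2/\ep$ and Lemma \ref{prop} (i),
\[
\frac{d}{dt}\int aWz^2\le-\ep\int W|\nabla z|^2+\frac{e^{1/\ep}}{\ep}\int a\omega g^2 .
\]
Add $K_1/\ep$ times the second inequality to the first, integrate in time, and let
$n\to\infty$.
\end{proof}

We apply this lemma to $e^{tL}v_0$ and to the time primitive of $u-e^{tL}v_0$.
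Writing the remainder as a time derivative is an idea of Sobajima \cite{So21},
used for \eqref{dw} in \cite{SoWa23}. In those papers the primitive is treated as
a solution of a damped wave equation; we use a heat equation instead.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\beta=\frac\gamma{2-\alpha}$ and $h=|x|^\alpha u_1$. We have
$\int ah^2\le C\mathcal E_0$ because $\gamma>\alpha$. Moreover
$|\nabla h|^2+|x|^{-2}h^2\le2|x|^{2\alpha}|\nabla u_1|^2+Cu_1^2$ because
$\alpha<1$. If $\chi\in C_c^\infty(\R^N)$ equals $1$ near the origin, the
functions $\chi(\cdot/R)h\in H_0^1(\Omega)$ therefore converge to $h$ in the norm
of $V$ as $R\to\infty$. Thus $v_0=u_0+h\in V$, and with Lemma \ref{hardy} we get
\[
\int\big(|\nabla v_0|^2+|x|^{-2}v_0^2\big)|x|^\gamma\le C(\mathcal E_0+\mathcal E_1).
\]
By the spectral theorem, $v=e^{tL}v_0$ satisfies the hypotheses of Lemma
\ref{heat} with $g=0$. That lemma and Theorem \ref{main1} show that $w=u-v$ obeys
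\begin{equation}\label{w1}
\iint aw_t^2\rho^\beta\le C(\mathcal E_0+\mathcal E_1).
\end{equation}

Now put $U(t)=\int_0^tw(s)\,ds$, so that $U\in C^1([0,\infty);V)$ and $U(0)=0$.
Integrating the equations for $u$ and $v$ in time, we get, in the sense of
distributions on $\Omega$,
\[
u_t-u_1+a(u-u_0)=\Delta\int_0^tu\,ds,\qquad a(v-v_0)=\Delta\int_0^tv\,ds .
\]
Since $av_0=au_0+u_1$, the difference of these identities is
$aU_t-\Delta U=-u_t$. So $U$ satisfies \eqref{weak} with $g=-u_t/a$, and
$g(t)\in L^2_{d\mu}$ by \eqref{est} and $\gamma>\alpha$. Apply Lemma \ref{heat}
with the exponent $\beta-2\sigma$. As $a^{-1}\le\rho^\sigma$, we find
\begin{equation}\label{w2}
\iint aw^2\rho^{\beta-2\sigma}\le C\iint a^{-1}u_t^2\rho^{\beta-2\sigma}
\le C\iint au_t^2\rho^\beta\le C\mathcal E_0 .
\end{equation}

By \eqref{w1}, $w(x,\cdot)$ is locally absolutely continuous on $[0,\infty)$ for
almost every $x$. Since $\rho^{\sigma-1}$ is bounded,
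\[
\pa_t\big(w^2\rho^{\beta-\sigma}\big)
=2ww_t\rho^{\beta-\sigma}+(\beta-\sigma)w^2\rho^{\beta-\sigma-1}
\le w_t^2\rho^\beta+Cw^2\rho^{\beta-2\sigma}.
\]
Multiply by $a$ and integrate over $\Omega\times(0,t)$. From $w(0)=-h$,
\eqref{w1} and \eqref{w2} we obtain
\[
\int a\,w(t)^2\rho^{\beta-\sigma}\le\int u_1^2|x|^\gamma+C(\mathcal E_0+\mathcal E_1)
\le C(\mathcal E_0+\mathcal E_1).
\]
The theorem follows, because $\rho\ge c(1+t)$ and
$\beta-\sigma=\frac{\gamma-\alpha}{2-\alpha}>0$.
\end{proof}

\end{document}
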